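# Sharp uncertainty principles on real Grassmannians

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X=\mathrm{Gr}_k(\mathbb R^n)$ and $l=n-k$. Taking orthogonal complements, we assume $1\le k\le l$. Under $G=O(n)$ there is a multiplicity-free decomposition $L^2(X)=\bigoplus V_\lambda$, indexed by even integers $\lambda_1\ge\dots\ge\lambda_k\ge0$. Put $|\lambda|=\sum\lambda_j$. Let $N(m)\sim m^k/k!^2$ be the number of $\lambda$ with $|\lambda|\le 2m$. For a distribution $f$, let $N_f(m)$ count those among them for which the $V_\lambda$-component of $f$ is nonzero.

The cosine transform is $\mathcal Ch(E)=\int_X|\cos(E,E')|\,h(E')\,dE'$. For an $l$-dimensional subspace $F$, put $\Xi_F=\{E:E\cap F\neq0\}$.

### Known results

The two main theorems of Faifman [F] assert the following.

* If $f\ne0$ is supported at one point, then $N_f(m)/N(m)\to1$.
* If $k\geq 2$, $h$ is smooth and $|\mathcal Ch|\le Ce^{-c/\operatorname{dist}(\cdot,\Xi_F)}$, then $\mathcal Ch=0$.

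In [F, §6.4] he asks whether finite support forces $\liminf N_f/N>0$, and how small the spectrum can be when the support lies in a submanifold of given dimension. He also asks whether exponential vanishing on $\Xi_F$ can be weakened to vanishing of infinite order, vanishing of bounded order, or mere vanishing.

To my knowledge, his results are the best known on these problems. Related work treats lacunary spectra on compact groups [NS], uncertainty and spectral synthesis for Laplace expansions on compact manifolds [IMW], and quasianalytic classes on homogeneous spaces [BP].

### New results

Let $f\neq0$ be a distribution on $X$, of any order, with support $S$.

**Theorem 1.** If some nonempty relatively open subset of $S$ has Hausdorff dimension less than $l$, then $\liminf N_f(m)/N(m)>0$. The threshold $l$ is sharp for every $k$ and $n$.

**Theorem 2.** Let $n\ge3$, and let $S$ have zero one-dimensional Hausdorff measure. If $n=2k$, assume that $S$ is not invariant under $E\mapsto E^\perp$. Then $N_f(m)/N(m)\to1$.

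**Theorem 3.** Let $0\le r\le k-1$, and put
$$D=\begin{cases}(k-r)\,l&\text{if } l\ge 2k-3\text{ or }r\in\{0,1,k-1\},\\ (k-r)(l-r)&\text{otherwise.}\end{cases}$$
If some nonempty relatively open subset of $S$ is covered by countably many $C^1$ submanifolds of dimension less than $D$, then $\liminf N_f(m)/m^{r+1}>0$. In the first case the threshold $D$ is sharp.

**Theorem 4.** Let $k\geq 2$ and $h\in C^\infty(X)$. If $\mathcal Ch$ and its derivatives of order at most two vanish on $\Xi_F$, then $\mathcal Ch=0$. This fails if "two" is replaced by "one".

Theorems 1 and 4 settle Faifman's questions on finite supports and on the order of vanishing. Theorem 3 gives the sharp growth exponent for submanifolds whenever $k\le3$ or $n\ge3k-3$. I do not know the optimal threshold in the second case of Theorem 3, and I do not claim that the size condition in Theorem 2 is optimal.

**Sharpness in Theorems 1 and 3.** The submanifold $\{E\supset\mathbb R^r\}$ has dimension $(k-r)l$. Its invariant measure acts on a test function by applying the Radon transform to $\mathrm{Gr}_r(\mathbb R^n)$ and evaluating at $\mathbb R^r$. By Schur's lemma it annihilates $V_\lambda$ unless $\lambda_{r+1}=0$. Hence $N_f(m)=O(m^r)$.

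**Method.** We prove a higher-rank version of Fabry's gap theorem: a thin spectrum forces $S$ to extend along flats in all its normal directions. We then count dimensions. Several ideas are borrowed:

* Hörmander's scaling limits of Fourier–Laplace transforms [H, Ch. 16];
* the Hopf-lemma proof of Kashiwara's watermelon theorem (see [Sj]);
* Turán's approach to gap theorems through exponential sums [T];
* Furstenberg's use of blow-ups to estimate dimension.

## 2. Preliminaries

Identify a subspace with its orthogonal projection. This embeds $X$ in a sphere in the space of symmetric matrices, with inner product $\frac12\operatorname{tr}(AB)$. Each $T_xX$ is isometric to the space $M_{k\times l}$ of real matrices, canonically up to $O(k)\times O(l)$. We identify vectors with covectors.

Let $\mathcal A$ be the space of restrictions to $X$ of real affine functions. It contains
$$d_x(y)=|y-x|^2,\qquad \ell_{x,\xi}(y)=\langle \xi,y-x\rangle\quad(\xi\in T_xX).$$

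For $1\le j\le k$, put $p_j(\xi)=\operatorname{tr}\big((\xi\xi^T)^j\big)$. Call $\xi=\sum\sigma_ju_jv_j^T$ *regular* if its singular values satisfy $\sigma_1>\dots>\sigma_k>0$. In that case, by the Vandermonde determinant, the $\nabla p_j(\xi)$ form a basis of $\mathfrak a_\xi=\operatorname{span}\{u_jv_j^T\}$.

We use three standard facts.

**(P1)** Polynomials of degree at most $j$ on $X$ lie in $\bigoplus_{|\lambda|\le2j}V_\lambda$. Indeed, their types occur in $(\mathbb C^n)^{\otimes 2i}$ with $i\le j$.

**(P2)** There are formally self-adjoint invariant differential operators $D_j$ with principal symbols $p_j$ [He, Ch. II, §4]. They have analytic coefficients and act by real scalars on each $V_\lambda$. Our convention is that $-i\partial$ has symbol $\xi$.

**(P3)** For $a\le k$, let $z_a=e_a+ie_{k+a}$, and put $\Delta_j(x)=\det(z_a^Txz_b)_{a,b\le j}$. For $s\in\mathbb Z_{\geq0}^k$, the function
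$$h_s=\prod_j\Delta_j^{s_j}$$
is a highest weight vector of $V_\lambda$, where $\lambda_a=2(s_a+\dots+s_k)$ [St]. If $Y_a$ generates rotation in $\Pi_a=\operatorname{span}(e_a,e_{k+a})$, then $Y_ah_s=i\lambda_ah_s$. We take $D_1$ to be the positive Laplacian, whose eigenvalue on $V_\lambda$ is $\sum\lambda_a^2+O(|\lambda|)$.

Let $T\subset X$ be the totally geodesic flat torus of subspaces spanned by one line from each $\Pi_a$. Then
$$|\Delta_j|\le1,\qquad T=\{|\Delta_1|=\dots=|\Delta_k|=1\}.\tag{1}$$
To see this, note that $z_a^Txz_b=\frac12z_a^T(2x-I)z_b$ defines a contraction. Its leading minors are all unimodular exactly when it is diagonal and unitary. This means that $2x-I$ acts as a reflection on every $\Pi_a$.

When $n=2k$, the same formula gives $h_s(E^\perp)=(-1)^{|\lambda|/2}h_s(E)$. Thus the spectrum of $\delta_E+\delta_{E^\perp}$ has density $1/2$, which explains the exception in Theorem 2.

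## 3. Wave packets detected by $f$

Fix an infinite set of positive integers, called *scales*. Asymptotics refer to $m\to\infty$ through the scales.

The function $\mathcal L(A)=\langle f,e^{-A}\rangle$ is a nonzero entire function on $\mathcal A_{\mathbb C}$. The Paley–Wiener–Schwartz theorem in the ambient space gives
$$|\mathcal L(A)|\le C(1+\|A\|)^\nu\exp(-\min_S\operatorname{Re}A).$$
We take $\nu$ large enough that also $f\in H^{-\nu}(X)$.

The plurisubharmonic functions $\psi_m(A)=m^{-1}\log|\mathcal L(mA)|$ are locally uniformly bounded above. They do not tend locally uniformly to $-\infty$, since $\psi_m(A/m)\to0$ when $\mathcal L(A)\ne0$. By [H, Theorem 4.1.9], after thinning the scales they converge in $L^1_{\rm loc}$ to a plurisubharmonic function $\psi$, and
$$\psi(A)\le-\min_S\operatorname{Re}A,\qquad \limsup_m\sup_Q\psi_m\le\sup_Q\psi\quad(Q\text{ compact}).\tag{2}$$

For $x\in S$, define
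$$\Gamma_x=\{\xi\in T_xX:\psi(d_x-i\ell_{x,\xi})=0\}.$$
Call $\eta$ a *normal* at $x$ if $\eta=\nabla A(x)$ for some $A\in\mathcal A$ such that $A|_S$ has a local minimum at $x$.

**Lemma 5.**

(a) The set $\{(x,\xi):x\in S,\ \xi\in\Gamma_x\}$ is closed.

(b) $0\in\Gamma_x$ for every $x\in S$.

(c) If $\eta$ is a normal at $x$, then $\Gamma_x+\mathbb R\eta=\Gamma_x$.

*Proof.* Part (a) follows from (2) and upper semicontinuity.

(b) Suppose $\psi(d_x)<0$. By (2), there are $c>0$ and $0<\delta<1$ such that, for every $B\in\mathcal A$, the function $g(\zeta)=\mathcal L(\zeta d_x+iB)$ satisfies $|g|\le e^{-cm}$ on $|\zeta-m|\le\delta m$ for large $m$. Also $|g(\zeta)|\le C_B|1+\zeta|^\nu$ on $\operatorname{Re}\zeta\ge0$, with $C_B\geq1$.

The maximum principle on the half-plane with this disc removed gives
$$\log\frac{|g(\zeta)|}{C_B|1+\zeta|^\nu}\le-c'm\log\left|\frac{\zeta+m}{\zeta-m}\right|,\qquad c'=\frac c{\log(3/\delta)}.$$
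The right side tends to $-2c'\operatorname{Re}\zeta$. Since $g$ is the Laplace transform of $(d_x)_*(e^{-iB}f)$, that distribution is supported in $[2c',\infty)$. The constant $c'$ does not depend on $B$, and the functions $e^{-iB}$ span a dense subspace of $C^\infty(X)$. So $f$ vanishes on $\{d_x<2c'\}$, contradicting $x\in S$.

(c) Let $\mathcal A_x^+=\{A\in\mathcal A:A(x)=0,\ A|_S\ge0\}$. Suppose $B\in\mathcal A$ and $\psi(d_x+iB)=0$. For $A\in\mathcal A^+_x$, consider the subharmonic function $v(z)=\psi(d_x+iB+zA)$. By (2), $v\le0$ on $\operatorname{Re}z\ge0$. Since $|A|\le C\sqrt{d_x}$, also $v(z)\le C|z|^2$.

If $v$ is not identically zero on the open right half-plane, it is negative there. Comparison with a Green function then gives $v(z)\le-c\operatorname{Re}z$ for small $z$ in that half-plane. The mean of $v$ on small circles about $0$ is then negative, contradicting $v(0)=0$. Thus $v=0$ on the open half-plane and, by upper semicontinuity, on the imaginary axis.

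The set of such $B$ is therefore invariant under translation by the span of $\mathcal A_x^+$. If $A\in\mathcal A$ vanishes at $x$, and either $\nabla A(x)=0$ or $A|_S$ has a local minimum at $x$, then $A+Cd_x\in\mathcal A_x^+$ for large $C$. Hence this span contains $\ell_{x,\eta}$. ∎

Let $\xi\in\Gamma_x$. The means of $\psi$ on balls about $d_x-i\ell_{x,\xi}$ are nonnegative. By $L^1_{\rm loc}$ convergence, we can choose $A_m\to d_x-i\ell_{x,\xi}$ such that the *wave packet* $w_m=e^{-mA_m}$ satisfies
$$|\langle f,w_m\rangle|\ge e^{-o(m)}.\tag{3}$$
Every fixed Sobolev norm of $w_m$ is at most $e^{o(m)}$.

Let $w'_m$ be the projection of $w_m$ onto $\bigoplus_{|\lambda|\le2Mm}V_\lambda$. For a sufficiently large constant $M$, (P1) gives
$$\|w_m-w_m'\|_{H^\nu}\le\sum_{j>Mm}\frac{(Cm)^j}{j!}\le e^{-m}.\tag{4}$$

**Lemma 6.** Let $B=\sum_{p=0}^Jm^{1-p}L_p$, where $L_p$ is a differential operator of order at most $p$ with analytic coefficients. Let $b$ be the sum of the order-$p$ symbols of the $L_p$. If $b$ and $db$ vanish at $(x,\xi)$, then
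$$|B^jw_m|\le e^{o(m)}(Cj)^je^{-md_x/2}\qquad(0\le j\le cm).$$
The constants $c,C>0$ are uniform when $\xi$ is bounded and the $L_p$ lie in bounded subsets of fixed finite-dimensional spaces. The $o(m)$ depends only on the sequence $A_m$.

*Proof.* Put $A=d_x-i\ell_{x,\xi}$ and write $w_m=a_me^{-mA}$. The function $a_m$ is holomorphic and bounded by $e^{o(m)}$ on a fixed complex neighbourhood of $X$. In analytic charts,
$$e^{mA}Be^{-mA}=\sum_\alpha m^{1-|\alpha|}\big(b_\alpha(y)+O(1/m)\big)\partial^\alpha,$$
where $b_\alpha(y)$ is a constant multiple of $(\partial_\xi^\alpha b)(y,i\,dA(y))$. Since $i\,dA(x)=\xi$, the coefficient $b_0$ vanishes to second order at $x$, and the $b_\alpha$ with $|\alpha|=1$ vanish at $x$.

Fix $y\in X$ and $j\geq1$. Put $a=\sqrt{d_x(y)}$ and $R=\sqrt{j/m}$. Start with the polydisc of radius $R$ about $y$, and shrink its radius by $R/j$ at each application of the operator. By Cauchy's estimates, each application multiplies the supremum by at most
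$$C\Big(m(a+R)^2+1+(a+R+\tfrac1m)\sqrt{jm}+\sum_{p=2}^Jm^{1-p}(jm)^{p/2}\Big)\le C'(ma^2+j).$$
Therefore $|B^jw_m(y)|\le e^{o(m)}C'^j(ma^2+j)^je^{-ma^2}$. Now use $z^j\le(2j)^je^{z/2}$ for $z\ge0$. ∎

## 4. A gap theorem

**Lemma 7.** Let $\Omega\subset\mathbb R^q$ be a bounded open neighbourhood of $0$, and let $O$ be a neighbourhood of $\partial\Omega$. If $v_m$ is a linear combination of $o(m^q)$ exponentials $e^{i\mu\cdot t}$, $\mu\in\mathbb R^q$, then
$$|v_m(0)|\le e^{o(m)}\sup_O|v_m|.$$

*Proof.* Let $\|\cdot\|$ be the supremum norm on the unit torus of $\mathbb C^q$. For polynomials $P,V$ of degrees at most $K,L$, and for $\theta>0$, we claim that
$$\|P\|\,\|V\|\le(1+1/\theta)^K(1+2\theta)^{K+L}\|PV\|.\tag{5}$$
Choose points $z_0,z_1$ of the torus maximizing $|V|$ and $|P|$ respectively. Put $z(\zeta)=z_0+\zeta(z_1-z_0)$ and take means over $|\zeta|=\theta$.

* The mean of $\log|V(z(\zeta))|$ is at least $\log\|V\|$.
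* The mean of $\log|\zeta-a|$ is $\log\max(\theta,|a|)\ge\log|1-a|-\log(1+1/\theta)$. Factoring $P(z(\zeta))$ shows that the mean of its log-modulus is at least $\log\|P\|-K\log(1+1/\theta)$.
* On this circle $|PV|\le(1+2\theta)^{K+L}\|PV\|$, since each coordinate of $z(\zeta)$ has modulus at most $1+2\theta$.

This proves (5).

By counting dimensions, there is a nonzero polynomial $P=\sum P_\beta z^\beta$ of degree $K=o(m)$ that vanishes at $(e^{-i\mu_1/m},\dots,e^{-i\mu_q/m})$ for every frequency $\mu$ of $v_m$. Then
$$\sum_\beta P_\beta\,v_m((j-\beta)/m)=0\qquad(j\in\mathbb Z^q).$$
Put $V(z)=\sum_{j\in m\Omega\cap\mathbb Z^q}v_m(j/m)z^j$. Up to a monomial factor, it is a polynomial of degree $O(m)$.

The coefficient of $z^j$ in $PV$ vanishes unless the points $(j-\beta)/m$, $|\beta|\le K$, meet both $\Omega$ and its complement. In that case they all lie in $O$, for large $m$. Hence $\|PV\|\le m^C\|P\|\sup_O|v_m|$. Since $|v_m(0)|\le\|V\|$, the result follows from (5) with $\theta$ arbitrarily small. ∎

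Suppose now that $\liminf N_f(m)/m^q=0$. Choose $m_i'\to\infty$ with $\epsilon_i=N_f(m_i')/(m_i')^q\to0$, and use the scales $\lfloor\epsilon_i^{1/(2q)}m'_i\rfloor$. They tend to infinity because eventually $N_f\ge1$. Along them,
$$N_f(Mm)=o(m^q)\quad\text{for every fixed }M.\tag{6}$$

**Proposition 8.** Assume (6). Let $\xi\in\Gamma_x$, and suppose that $q$ gradients $\nabla p_j(\xi)$, $j\in I$, form a basis of a subspace $\mathfrak a$. Then for every $0<\tau<\tau_0$ there is $H\in\mathfrak a$ with
$$|H|=\tau,\qquad \exp_xH\in S.$$
The constant $\tau_0>0$ is locally uniform in $(x,\xi)$.

*Proof.* For $t\in\mathbb R^I$, put
$$H(t)=\sum t_j\nabla p_j(\xi),\qquad U(t)=\exp\Big(-i\sum t_jm^{1-2j}D_j\Big).$$
Let $Y$ be the Killing field with $Y(x)=H(t)$ and $\nabla Y(x)=0$. Its time-one flow sends $x$ to $\exp_xH(t)$. Define
$$B=\sum t_jm^{1-2j}D_j+iY-m\beta,\qquad \beta=\sum t_jp_j(\xi)-\langle\xi,H(t)\rangle.$$
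The associated symbol is $b(y,\eta)=\sum t_jp_j(\eta)-\langle\eta,Y(y)\rangle-\beta$. Its value and fibre derivative vanish at $(x,\xi)$. So does its horizontal derivative, since the $p_j$ are invariant under parallel transport and $\nabla Y(x)=0$.

Apply Lemma 6 to $B/|t|$. There is $t_0>0$, uniform for bounded $\xi$, such that
$$|B^jw_m|/j!\le e^{o(m)}2^{-j}e^{-md_x/2}\qquad(|t|\le t_0,\ j\le cm).$$
The operator $B$ is self-adjoint on each $V_\lambda$. So the Taylor remainder of $e^{-iB}w_m$ after $K=\lfloor cm\rfloor$ terms has $L^2$ norm at most $\|B^Kw_m\|_2/K!$. Therefore
$$\|e^{-iB}w_m\|_{L^2(d_x\ge\epsilon^2)}\le e^{o(m)}\big(e^{-m\epsilon^2/2}+2^{-K}\big).$$
Since $Y$ commutes with the $D_j$, we have $U(t)=e^{-im\beta}e^{-Y}e^{-iB}$. Thus $U(t)w_m$ is exponentially small in $L^2$ outside the $\epsilon$-ball about $\exp_xH(t)$, uniformly for $|t|\le t_0$.

For small $\tau$, the closure of $\Omega=\{t:|H(t)|<\tau\}$ lies in $\{|t|<t_0\}$. Suppose the conclusion fails for such a $\tau$. Then $\exp_xH(t)$ stays a positive distance from $S$ for $t$ in a neighbourhood $O$ of $\partial\Omega$.

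Choose a cutoff $\chi$ equal to $1$ near $S$ and supported sufficiently close to $S$. Since $U(t)$ preserves Sobolev norms, interpolation gives
$$|\langle f,U(t)w_m\rangle|\le C\|\chi U(t)w_m\|_2^{1/2}\|w_m\|_{H^{2\nu}}^{1/2}\le e^{-c'm}\qquad(t\in O).$$
By (4), $v_m(t)=\langle f,U(t)w_m'\rangle$ is also exponentially small on $O$. It is a sum of at most $N_f(Mm)=o(m^q)$ exponentials. By Lemma 7, $v_m(0)$ is exponentially small, contradicting (3) and (4). ∎

## 5. Linear spaces of matrices

For a subspace $\mathfrak n\subset M_{k\times l}$, let $R(\mathfrak n)$ be the algebra generated by the $p_j|_{\mathfrak n}$. It is a domain, and we denote its transcendence degree by $r(\mathfrak n)$. Equivalently, $r(\mathfrak n)$ is the maximal rank of the differential of $(p_1,\dots,p_k)|_{\mathfrak n}$. Note that $r(\mathfrak n)=0$ only for $\mathfrak n=0$.

**Proposition 9.** Let $r=r(\mathfrak n)$.

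(a) $\dim\mathfrak n\le kl-(k-r)(l-r)$.

(b) If $r\le k-1$, then $\dim\mathfrak n\le(k-1)l$.

(c) If $l\ge2k-3$ or $r\le1$, then $\dim\mathfrak n\le rl$.

Rank-lowering inductions like the one below are used by Gow [G]. The case $r=1$ is the classical characteristic-class argument for spaces of constant rank; compare [M].

*Proof.* Let $\mathfrak n\ne0$, and let $\rho$ be the maximal rank of its elements. A proper quotient domain of a finitely generated domain has smaller transcendence degree. This gives two ways of lowering $r$.

*Deleting a row and a column.* Choose $Z\in\mathfrak n$ and unit vectors $u,v$ with $Zv=\sigma u$, $Z^Tu=\sigma v$ and $\sigma>0$. Let
$$\mathfrak n'=\{Y\in\mathfrak n:u^TY=0,\ Yv=0\}.$$
Each $tZ+Y$ with $Y\in\mathfrak n'$ has the singular value $|t|\sigma$. So $t$ is algebraic over $R(\mathbb RZ\oplus\mathfrak n')$. Adjoining $t$ and then setting $t=0$ shows that $r(\mathfrak n')<r$. The two defining conditions share the nonzero functional $u^TYv$, so the codimension of $\mathfrak n'$ is at most
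$$\dim u^T\mathfrak n+\dim\mathfrak nv-1.\tag{7}$$
This is at most $k+l-1$, and $\mathfrak n'\subset M_{(k-1)\times(l-1)}$. Induction proves (a).

*Lowering the rank.* A subspace of smaller maximal rank has smaller $r$, because the $\rho$-th elementary symmetric function of the squared singular values vanishes on it.

Suppose $Z\in\mathfrak n$ has rank $\rho$, $u^TZ=0$ and $Zv=0$. Then $u^TYv=0$ for all $Y\in\mathfrak n$. This is Flanders' observation [Fl]: differentiate a $(\rho+1)$-minor of $Z+tY$. It follows that $u^TZ=0$ implies $\dim u^T\mathfrak n\le\rho$.

Hence, if $u\neq0$ and either $\rho=k$ or $\dim u^T\mathfrak n>\rho$, imposing $u^TY=0$ lowers $r$ and loses at most $l$ dimensions. Likewise, if $\dim\mathfrak nv>\rho$, imposing $Yv=0$ lowers $r$ and loses at most $k$ dimensions.

(b) If such a $u$ exists, apply induction on $k$ to the resulting subspace of $M_{(k-1)\times l}$. Otherwise $\rho\le k-1$ and each row ranges over a space of dimension at most $\rho$. Then $\dim\mathfrak n\le k\rho\le(k-1)l$.

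(c) If neither such a $u$ nor such a $v$ exists, (7) is at most $2\rho-1\le2k-3$. So when $l\ge2k-3$ we can always lower $r$ while losing at most $l$ dimensions, and induction applies.

Finally, suppose $r=1$ and $d=\dim\mathfrak n>l$. All $p_j$ are constant on the unit sphere of $\mathfrak n$, so every nonzero element has rank $\rho$. Over $\mathbb P(\mathfrak n)$, with tautological bundle $\gamma$, we obtain a map $\gamma^{\oplus k}\to\mathbb R^l$ of constant rank.

The total Stiefel–Whitney classes of its image and cokernel multiply to $1$ in $\mathbb F_2[\alpha]/(\alpha^d)$. Their degrees sum to at most $l<d$, so both classes equal $1$. The kernel therefore has class $(1+\alpha)^k$. This is impossible, since $\alpha^k\ne0$ and the kernel has rank less than $k$. ∎

**Lemma 10.** Let $\mathfrak n\subset M_{k\times l}$ have codimension $\omega$, and let $\pi$ be the orthogonal projection onto it. For regular $\xi=\sum\sigma_ju_jv_j^T\in\mathfrak n$ and $c\in\mathbb R^k$, put
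$$\Phi(\xi,c)=\pi\Big(\sum c_ju_jv_j^T\Big).$$
Then $\operatorname{rank}d\Phi\ge k+l-1-\omega$ whenever $c\ne0$.

*Proof.* We may take $\xi$ diagonal. On the full matrix space, the map $\xi\mapsto\sum c_ju_jv_j^T$ is $O(k)\times O(l)$-equivariant. Consequently its derivative $Q$ vanishes on $\mathfrak a_\xi$ and has the following eigenvectors in $\mathfrak a_\xi^\perp$.

| Eigenvector | Eigenvalue |
|---|---|
| $E_{ij}+E_{ji}$, $i<j\le k$ | $(c_i-c_j)/(\sigma_i-\sigma_j)$ |
| $E_{ij}-E_{ji}$, $i<j\le k$ | $(c_i+c_j)/(\sigma_i+\sigma_j)$ |
| $E_{ij}$, $j>k$ | $c_i/\sigma_i$ |

Let $a$ be the first index maximizing $|c_a|$. Changing the sign of $c$, assume $c_a>0$. For $i<a$ we have $c_i+c_a>0$. For $a<j\le k$, at least one of $c_a\pm c_j$ is positive. The last row of the table supplies $l-k$ further positive eigenvalues. So $Q$ has at least $l-1$ positive eigenvalues.

The image of $d\Phi$ is $\pi(\mathfrak a_\xi+Q\mathfrak n)$. Its orthogonal complement in $\mathfrak n$ is a $Q$-isotropic subspace of $\mathfrak a_\xi^\perp$, and so has dimension at most $kl-k-(l-1)$. Subtract this from $\dim\mathfrak n=kl-\omega$. ∎

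## 6. Proofs of Theorems 1 and 3

A *blow-up* of $S$ at $x$ is a limit of sets $(S-y_i)/\rho_i$, where $y_i\in S$, $y_i\to x$ and $\rho_i\downarrow0$. Convergence means locally uniform convergence of distance functions. Every such sequence has a convergent subsequence. Every blow-up is a closed subset of $T_xX$ containing $0$.

**Lemma 11.** For a dense set of $x\in S$ there is a subspace $\mathfrak n\subset\Gamma_x$ such that:

(a) for $\xi\in\mathfrak n$, $\operatorname{dist}(\xi,\Gamma_y)\to0$ as $y\to x$ in $S$;

(b) every blow-up at $x$ is invariant under translation by $\mathfrak n^\perp\subset T_xX$.

*Proof.* For each closed rational ball $Q$ in the ambient space, the set $\{y\in S:\Gamma_y\cap Q\neq\emptyset\}$ is closed. Its boundary in $S$ is nowhere dense. By Baire's theorem, a dense set of points $x$ avoids all these boundaries. At such a point, the limit in (a) holds for every $\xi\in\Gamma_x$.

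Let $\mathfrak n$ be the span of all limits of normals at points tending to $x$. Lemma 5(a),(c) gives $\Gamma_x+\mathbb R\eta\subset\Gamma_x$ for each such limit $\eta$. Since $0\in\Gamma_x$, we get $\mathfrak n\subset\Gamma_x$ and (a).

Let $S_\infty$ be a blow-up, let $g=\operatorname{dist}(\cdot,S_\infty)$, and let $z\in T_xX$. Choose $y_i'\in S$ nearest to $y_i+\rho_iz$. Along a subsequence, $z_i'=(y_i'-y_i)/\rho_i$ tends to a point $z'\in S_\infty$ nearest to $z$.

The function $|y-y_i-\rho_iz|^2/(2\rho_i)$ of $y$ belongs to $\mathcal A$. Hence the projection of $z_i'-z$ to $T_{y_i'}X$ is a normal, and $z'-z\in\mathfrak n$. For $v\in\mathfrak n^\perp$ it follows that
$$g(z+v)^2\le g(z)^2+|v|^2.$$
Divide $v$ into $p$ equal steps and let $p\to\infty$. This gives $g(z+v)\le g(z)$, which proves (b). ∎

### Proof of Theorem 3

Suppose the conclusion fails, and choose scales satisfying (6) with $q=r+1$. Each submanifold is a countable union of compact sets. By Baire's theorem, a nonempty relatively open subset of $S$ lies in a single $C^1$ submanifold $Z$ of dimension less than $D$. Choose $x$ in this subset as in Lemma 11.

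A blow-up with $y_i=x$ lies in $T_xZ$, so $\mathfrak n^\perp\subset T_xZ$. Thus $\mathfrak n_0=(T_xZ)^\perp$ lies in $\Gamma_x$. Since $\dim\mathfrak n_0>kl-D$, Proposition 9 gives $r(\mathfrak n_0)\ge r+1$.

At some $\xi\in\mathfrak n_0$ there are therefore $r+1$ gradients $\nabla p_j(\xi)$ whose projections to $\mathfrak n_0$ are independent. Their span $\mathfrak a$ satisfies $\mathfrak a\cap T_xZ=0$. But Proposition 8 gives nonzero $H_i\in\mathfrak a$ with $H_i\to0$ and $\exp_xH_i\in Z$. Any limit of $H_i/|H_i|$ lies in $\mathfrak a\cap T_xZ$, a contradiction. ∎

### Proof of Theorem 1

Suppose $\liminf N_f(m)/m^k=0$, and choose scales satisfying (6) with $q=k$. Let $x,\mathfrak n$ be as in Lemma 11. It suffices to show that every neighbourhood of $x$ in $S$ has dimension at least $l$.

**Claim.** There is $c_0>0$ such that, for all small $\delta$, every blow-up $S_\infty$ at $x$ contains at least $c_0\delta^{-l}$ points of norm at most $2$ that are $\delta$-separated.

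Put $\omega=\dim\mathfrak n^\perp$. If $\omega\ge l$, the claim follows from Lemma 11(b). Suppose $\omega<l$. Proposition 9(b) gives $r(\mathfrak n)=k$. The nonregular matrices satisfy a nontrivial polynomial relation among the $p_j$, so $\mathfrak n$ contains a compact ball $\mathcal B$ of regular elements.

For $\xi\in\mathcal B$ and $\tau\in[\frac12,1]$, choose $\xi_i\in\Gamma_{y_i}$ tending to $\xi$. Apply Proposition 8 at $(y_i,\xi_i)$ with radius $\tau\rho_i$ and pass to the limit. We find that $S_\infty$ meets the sphere of radius $\tau$ in $\mathfrak a_\xi$.

Let $S'$ be the part of $\pi(S_\infty)$ in the closed unit ball. Consider the map $\Phi$ of Lemma 10 on $\mathcal B\times\{\frac12\le|c|\le1\}$. For each $\xi$ and $\tau$, it takes a value in $S'$ somewhere on the sphere $|c|=\tau$. Since it is $1$-Lipschitz in $c$,
$$\operatorname{vol}\{\operatorname{dist}(\Phi,S')\le\delta\}\ge c_1\delta^{k-1}.$$
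On the other hand, Lemma 10 and compactness give, uniformly in $z$,
$$\operatorname{vol}\{|\Phi-z|\le2\delta\}\le C\delta^{k+l-1-\omega}.$$
So a maximal $\delta$-separated subset of $S'$ has at least $c_2\delta^{-(l-\omega)}$ points. Adding to these the points of a maximal $\delta$-separated subset of the unit ball of $\mathfrak n^\perp$ proves the claim.

Fix a small $\delta$. Compactness of the family of rescaled sets now gives $\epsilon>0$ with the following property. If $y\in S$, $|y-x|<\epsilon$ and $0<\rho<\epsilon$, then $S\cap B(y,3\rho)$ contains $P=\lceil c_0\delta^{-l}\rceil$ points that are $\delta\rho/2$-separated.

Start with $B(x,4\rho_0)$, where $\rho_0<\epsilon/4$ is arbitrarily small, and put $\rho_{i+1}=\delta\rho_i/20$. Each ball of radius $4\rho_i$ in the construction contains $P$ balls of radius $4\rho_{i+1}$, centred on $S$ and at mutual distance at least $\delta\rho_i/10$. By the mass distribution principle, the resulting Cantor subset of $S$ has dimension at least $\log P/\log(20/\delta)$. This tends to $l$ as $\delta\to0$. ∎

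## 7. Proof of Theorem 2

We need a discrete form of Remez's inequality.

**Lemma 12.** Given $k$ and $\theta\in(0,1]$, there are $a>0$ and $b\ge1$ with the following property. Let $Q\subset\mathbb Z^k$ be a cube with $L^k$ points, and let $Z\subset Q$ have at least $\theta L^k$ points. If $\deg P\le K$ and $1\le K\le aL$, then $\max_Q|P|\le b^K\max_Z|P|$.

*Proof.* For $k=1$ and $K+1\le\theta L$, choose $K+1$ points of $Z$ with consecutive gaps at least $h=\theta L/(4K)$. Lagrange interpolation gives the constant $(2L/h)^K/K!\le(8e/\theta)^K$.

In general, at least a proportion $\theta/2$ of the lines in the last coordinate direction meet $Z$ in proportion at least $\theta/2$. Apply the one-dimensional case on those lines, and then induction on each transverse slice. ∎

**Step 1: a flat meeting $S$ once.** Choose $x\in S$ with $x^\perp\notin S$. We may assume $x=\operatorname{span}(e_1,\dots,e_k)\in T$. Its stabilizer is $G_x=O(k)\times O(l)$.

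Since $l\ge2$, every $G_x$-orbit other than those of $x$ and $x^\perp$ has positive dimension. These orbits meet $T$ orthogonally. Indeed, the tangential part of a Killing field along $T$ is a Killing field of a flat torus, so it is zero if it vanishes at $x$.

By compactness, the set of $g\in G_x$ with $\operatorname{dist}(gy,T)<\delta$ has measure $O(\delta)$, uniformly for $y$ in a compact subset of $S\setminus\{x\}$. Such a subset can be covered by balls whose radii have arbitrarily small sum. So for almost every $g$, the set $gS$ meets $T$ only at $x$. Changing the basis, we assume $S\cap T=\{x\}$.

We also have $\Gamma_x=T_xX$. Indeed, $S$ is compact and totally disconnected, so $x$ has arbitrarily small clopen neighbourhoods in $S$. Minimizing $\ell_{x,\xi}$ on them produces normals tending to $\xi$ at points tending to $x$. Lemma 5 now applies.

**Step 2: a point of density of the missing types.** Let $Z\subset\mathbb Z^k_{\ge0}$ consist of the $s$ for which $f$ annihilates the corresponding $V_\lambda$. Suppose the theorem fails. We can then choose scales along which $m^{-k}\sum_{s\in Z}\delta_{s/m}$ converges vaguely to a nonzero measure dominated by Lebesgue measure.

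Choose a Lebesgue point $s^0$ of its density, with all coordinates positive, at which the density exceeds some $\theta>0$. If $s^{(m)}\in\mathbb Z^k$ and $s^{(m)}/m\to s^0$, then for every small $\delta$ and all large $m$, the set $Z$ occupies a proportion at least $\theta$ of
$$Q_m=\{s\in\mathbb Z^k:|s-s^{(m)}|_\infty\le\delta m\}.$$

Put $\sigma_a=2(s_a^0+\dots+s_k^0)$, $J=\sum\sigma_aY_a$ and $\xi=J(x)$. Let $w_m$ be the wave packet at $(x,\xi)$. With the inner product $\frac12\operatorname{tr}(Y^TY')$ on $\mathfrak{so}(n)$, the $Y_a$ are orthonormal, $|J|=|\xi|$, and $\langle\xi,Y(x)\rangle=\langle J,Y\rangle$.

**Step 3: a highest weight vector detected by $f$.** By Schur orthogonality, the projection of $w$ onto $V_\lambda$ is
$$\frac{\dim V_\lambda}{\|h_s\|_2^2}\int_G(w,gh_s)_{L^2}\,gh_s\,dg.$$
The prefactor is polynomially bounded in $|\lambda|$, because $h_s(x)=1$ and $|\nabla h_s|\le C|\lambda|$. For $|\lambda|\le2Mm$, both $|(w_m,gh_s)_{L^2}|$ and $|\langle f,gh_s\rangle|$ are at most $e^{o(m)}$. So (3) and (4) give $g_m\in G$ and $s^{(m)}=O(m)$ with
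$$|(w_m,g_mh_{s^{(m)}})_{L^2}|\ge e^{-o(m)},\qquad|\langle f,g_mh_{s^{(m)}}\rangle|\ge e^{-o(m)}.\tag{8}$$
Pass to a subsequence on which $g_m\to g$ and the corresponding weights satisfy $\lambda^{(m)}/m\to\tau\in\mathbb R^k$.

Lemma 6 applies uniformly to the self-adjoint operators
$$B=m\big(-iY/m-\langle J,Y\rangle\big)^2\quad(Y=\operatorname{Ad}(g_m)Y_a),\qquad B=m\big(D_1/m^2-|\xi|^2\big)^2.$$
Each has $g_mh_{s^{(m)}}$ as an eigenfunction, say with eigenvalue $m\beta_m^2$. When $\beta_m\ne0$, it follows that
$$|(w_m,g_mh_{s^{(m)}})_{L^2}|\le e^{o(m)}\big(Cj/(m\beta_m^2)\big)^j\qquad(j\le cm).$$
If $|\beta_m|$ stayed away from zero on a subsequence, taking $j$ to be a small multiple of $m$ would contradict (8). Hence $\beta_m\to0$. By (P3), this means
$$\langle J,\operatorname{Ad}(g)Y_a\rangle=\tau_a,\qquad\sum\tau_a^2=|J|^2.$$
Thus $J=\sum\tau_a\operatorname{Ad}(g)Y_a$. Comparing eigenspaces of $J^2$, and using $\sigma_1>\dots>\sigma_k>0$, we get $\tau=\sigma$ and $g\Pi_a=\Pi_a$. Therefore $s^{(m)}/m\to s^0$ and $gT=T$.

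**Step 4: interpolation.** Take $a,b$ from Lemma 12, and choose $\epsilon>0$ with $2b\epsilon<a\log2$. By (1), $|(g_m\Delta_j)(x)|\to1$. Choose a cutoff $\chi$, equal to $1$ near $x$, with support so small that for large $m$ the functions
$$L_{j,m}=\log\frac{g_m\Delta_j}{(g_m\Delta_j)(x)}$$
are defined near it and satisfy $\sum_j|L_{j,m}|\le\epsilon$. Define the entire function
$$F_m(s)=\Big\langle\chi f,\ (g_mh_{s^{(m)}})\exp\sum_j(s_j-s_j^{(m)})L_{j,m}\Big\rangle.$$
For complex $s=O(m)$ it satisfies
$$|F_m(s)|\le\exp\big(o(m)+\epsilon|s-s^{(m)}|_\infty\big).\tag{9}$$
At nonnegative lattice points $s=O(m)$, we have $|F_m(s)|=e^{o(m)}|\langle\chi f,g_mh_s\rangle|$.

The support of $(1-\chi)f$ misses $T$. By (1), there is $c>0$ such that $|\langle(1-\chi)f,g_mh_s\rangle|\le e^{-cm}$ for large $m$ and all lattice points $s$ with $s/m$ in a fixed neighbourhood of $s^0$. Hence, for small $\delta$,
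$$|F_m(s^{(m)})|\ge e^{-o(m)},\qquad\max_{Z\cap Q_m}|F_m|\le e^{-cm+o(m)}.\tag{10}$$

Decrease $\delta$ so that $a\delta\log b<c$. Let $P$ be the Taylor polynomial of $F_m$ at $s^{(m)}$ of degree $K=\lfloor a\delta m\rfloor$. By (9) and Cauchy's estimate on complex lines, with dilation factor $2b$,
$$\max_{Q_m}|F_m-P|\le e^{2b\epsilon\delta m+o(m)}(2b)^{-K}.$$
Lemma 12 now gives
$$|F_m(s^{(m)})|=|P(s^{(m)})|\le e^{o(m)}\big(b^Ke^{-cm}+e^{2b\epsilon\delta m}2^{-K}\big).$$
Both terms are exponentially small, contradicting (10). ∎

## 8. Proof of Theorem 4

This section does not depend on §§3–7.

**A differential equation.** On $2\times2$ matrices $Z$, let $\Box=\partial_{11}\partial_{22}-\partial_{12}\partial_{21}$ be John's ultrahyperbolic operator. Away from $0$, for any distribution $g$ on $\mathbb R$,
$$\Box\, g(\det Z)=(tg(t))''\big|_{t=\det Z}.$$
The operation $g\mapsto(tg)''$ sends $|t|\mapsto2\operatorname{sgn}t\mapsto4\delta\mapsto0$. So $\Box^3|\det Z|$ is supported at $0$. It is homogeneous of degree $-4$, hence a multiple of $\delta_0$. It is also odd under interchange of the rows, hence zero.

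By translation, $\Box^3|\det(U+ZV)|=0$ for all $U$ and all invertible $V$. By continuity the same holds for all $V$.

**Reduction to $\mathrm{Gr}_2(\mathbb R^4)$.** Let $E\notin\Xi_F$ have basis $e_1,\dots,e_k$, and choose independent $f_1,f_2\in F$. For a nonzero decomposable $\eta\in\Lambda^2\operatorname{span}(e_1,e_2,f_1,f_2)$, put
$$\varphi(\eta)=|\eta\wedge e_3\wedge\dots\wedge e_k|\;\mathcal Ch([\eta\wedge e_3\wedge\dots\wedge e_k]).$$
Let $\eta_{12}$ be the coefficient of $e_1\wedge e_2$ in $\eta$. The function $\varphi$ is smooth and $1$-homogeneous. It vanishes, with its derivatives of order at most two, on $\{\eta_{12}=0\}$. We claim that
$$|\varphi(\eta)|\le C|\eta_{12}|^3|\eta|^{-2}.\tag{11}$$

Away from the plane $\operatorname{span}(f_1,f_2)$, the function $\eta_{12}$ has nonzero differential along its zero set, so (11) follows from Taylor's theorem.

In the standard matrix chart $Y$ centred at that plane, $\eta_{12}=\det Y$. Each homogeneous Taylor term of $\varphi$ vanishes to third order on the cone $\det Y=0$. It is therefore divisible by $(\det Y)^3$, since $\det$ is irreducible with Zariski dense real zeros. So the Taylor terms of degree at most five vanish, and the third derivatives of $\varphi$ are $O(|Y|^3)$.

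The distance from $Y$ to the cone is $\sigma_2(Y)$. Taylor's theorem at a nearest point of the cone gives $|\varphi|\le C\sigma_1^3\sigma_2^3=C|\det Y|^3$. This proves (11).

Now put $\eta(Z)=\bigwedge_{i=1}^2(e_i+Z_{i1}f_1+Z_{i2}f_2)$ and $\Psi(Z)=\varphi(\eta(Z))$. By (11), $|\Psi(Z)|\le C\det(I+ZZ^T)^{-1}$. In singular value coordinates,
$$\int|\Psi|^2\le C\int_0^\infty\!\!\int_0^\infty\frac{|\sigma_1^2-\sigma_2^2|}{(1+\sigma_1^2)^2(1+\sigma_2^2)^2}\,d\sigma_1d\sigma_2<\infty.$$

Contractions of decomposable multivectors by vectors are decomposable. So the definition of $\mathcal C$ expresses $\Psi$ as an integral of functions $|\det(U+ZV)|$, with $U,V$ bounded. Hence $\Box^3\Psi=0$. The Fourier transform of $\Psi$ is then an $L^2$ function supported on a quadric, so $\Psi=0$. At $Z=0$ this gives $\mathcal Ch(E)=0$.

**Sharpness.** The nonzero function $\cos^2(E,F^\perp)$ vanishes on $\Xi_F$ together with its gradient. It is a quadratic form in the Plücker coordinates, so it involves only the finitely many types with $\lambda_1\le2$. By Alesker and Bernstein [AB], $\mathcal C$ is nonzero on $V_\lambda$ exactly when $\lambda_2\le2$. This function is therefore the cosine transform of a smooth function. ∎
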